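\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\BV}{{\boldsymbol{V}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[Saint-Venant estimates on thin shells]{Saint-Venant Estimates on Thin Shells and Liouville-Type Theorems for the stationary Navier-Stokes equations in $\mathbb{R}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

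\begin{abstract}
We show that a smooth solution $\Bu=\div\BV$ of the stationary Navier-Stokes equations in $\bR^3$ vanishes if, for some $s\in(2,6]$, the $L^s$ mean oscillation of $\BV$ over $B_R$ is $O\big(R^{\frac14-\frac1{2s}}(\log R)^{\frac14+\frac3{2s}}\big)$. Earlier criteria on concentric balls required $s>3$ and the power $\frac13-\frac1s$. We obtain a similar power gain for the $L^q$ growth of the velocity, $1<q<3$. Both results rest on interior bounds for the Dirichlet energy, and we prove that the exponents in these bounds, as well as the ranges $s>2$ and $q>1$, are optimal.
\end{abstract}

\maketitle

\section{Introduction and Main results}

We study smooth solutions of the stationary Navier-Stokes system
\begin{equation}\label{SNS}
-\Delta\Bu+\Bu\cdot\nabla\Bu+\nabla p=0,\qquad \div\Bu=0\qquad\text{in }\bR^3.
\end{equation}
A question going back to Leray \cite{Leray} asks whether $\Bu\equiv0$ is the only solution with
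\begin{equation}\label{D}
\nabla\Bu\in L^2(\bR^3)\qquad\text{and}\qquad \lim_{|x|\to\infty}\Bu(x)=0.
\end{equation}
It remains open. Galdi \cite[Theorem X.9.5]{Galdi} proved triviality for $\Bu\in L^{9/2}(\bR^3)$, and Chae and Wolf \cite{CW16} weakened this condition by a logarithm.

One line of work assumes that $\Bu=\div\BV$ and restricts the growth of the potential $\BV$. Seregin \cite{S16} treated $\Bu\in L^6\cap BMO^{-1}$, and in \cite{S18} he allowed the mean oscillation of the potential to grow. Chae and Wolf \cite{CW19} proved that $\Bu\equiv0$ if
\begin{equation}\label{osc}
\Big(\frac1{|B_R|}\int_{B_R}|\BV-(\BV)_{B_R}|^s\Big)^{1/s}
\end{equation}
is $O(R^{\frac13-\frac1s})$ for some $s\in(3,6]$. For anti-symmetric $\BV$, Bang and Yang \cite[Theorem 1.1]{BY} relaxed this to $O\big((R\log R)^{\frac13-\frac1s}\big)$ by means of Saint-Venant type estimates. Coiculescu and Yang \cite{CoY} studied a related condition, imposed on balls with arbitrary centers; see Remark \ref{rem:CoY}.

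A parallel line of work restricts the velocity itself on the annuli $A_R=\{R<|x|<2R\}$. After results of Seregin and Wang \cite{SW} and Tsai \cite{Tsai}, Cho, Neustupa and Yang \cite{CNY} proved that $\Bu\equiv0$ if
\begin{equation}\label{old}
\liminf_{R\to\infty}R^{-(\frac2q-\frac13)}\|\Bu\|_{L^q(A_R)}<\infty
\end{equation}
for some $q\in(\frac32,3)$. Cho and Yang \cite{ChY25,ChY26} allowed additional factors of logarithmic type, and reached $q\in[1,\frac32]$ when $\nabla\Bu\in L^2$. Recent criteria of other kinds involve the vorticity \cite{Wu,Llerena} or the head pressure \cite{Lee,KTW}.

In this paper we raise the powers $\frac13-\frac1s$ and $\frac2q-\frac13$, and we enlarge the ranges of $s$ and $q$. The new powers are the best that an interior energy estimate can give.

We first fix notation. Balls $B_R$ are centered at the origin, $(f)_{B_R}$ is the mean of $f$ over $B_R$, and $A(r,r')=\{r<|x|<r'\}$. We write $(\div\BV)_j=\partial_iV_{ij}$ and sum over repeated coordinate indices. Set $E(R)=\int_{B_R}|\nabla\Bu|^2$ and
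\begin{align*}
\cP_s(R)&=\inf\big\{R^{-3/s}\|\BV\|_{L^s(A_R)}:\ \BV\in L^s(A_R;\bR^{3\times3}),\ \div\BV=\Bu\text{ in }A_R\big\},\\
\cU_q(R)&=R^{1-3/q}\|\Bu\|_{L^q(A_R)}.
\end{align*}
The quantities $RE(R)$, $\cP_s(R)$ and $\cU_q(R)$ are the values of $E(1)$, $\cP_s(1)$ and $\cU_q(1)$ for the rescaled solution $R\Bu(R\,\cdot)$. A sequence $(R_k)$ is called \emph{lacunary} if $R_1\ge1$ and $R_{k+1}\ge2R_k$ for all $k$.

Our first result concerns the potential.

\begin{theorem}\label{Thm1}
Let $\Bu$ be a smooth solution of \eqref{SNS} and let $s\in(2,6]$. Suppose that $\Bu=\div\BV$ for some $\BV\in L^s_{\rm loc}(\bR^3;\bR^{3\times3})$ with
\begin{equation}\label{Vcond}
\|\BV-(\BV)_{B_R}\|_{L^s(B_R)}\lesssim R^{\frac{s+10}{4s}}(\log R)^{\frac{s+6}{4s}}\qquad\text{for }R>2.
\end{equation}
Then $\Bu\equiv0$. More generally, $\Bu\equiv0$ if there is a lacunary sequence with
\begin{equation}\label{Vsum}
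\sum_k\Big(1+R_k^{-\frac{s-2}{4s}}\,\cP_s(R_k)\Big)^{-\frac{4s}{s+6}}=\infty.
\end{equation}
If $\nabla\Bu\in L^2(\bR^3)$, both statements also hold for $s\in(1,2]$.
\end{theorem}

\begin{remark}
Condition \eqref{Vcond} lets \eqref{osc} grow like $R^{\frac14-\frac1{2s}}$ times a logarithmic factor. For $3<s<6$ this exceeds the rate in \cite{CW19,BY} by the power $R^{\frac{6-s}{12s}}$, and the range $2<s\le3$ is new. For $s\ge6$, H\"older's inequality and the case $s=6$ allow the growth $R^{1/6}(\log R)^{1/2}$, in place of $R^{1/6}(\log R)^{1/6}$ in \cite{BY}. We do not assume that $\BV$ is anti-symmetric. Condition \eqref{Vsum} admits iterated logarithms, and it holds whenever $\liminf_{R\to\infty}R^{-\frac{s-2}{4s}}\cP_s(R)<\infty$.
\end{remark}

\begin{remark}\label{rem:CoY}
In \cite[Theorem 1.1]{CoY}, a solution $\Bu=\curl\psi$ satisfying \eqref{D} is shown to vanish if the $L^s$ mean oscillation of $\psi$ over $B_R(x_0)$ is at most $CR^\alpha$ for all $R>1$ and all $x_0\in\bR^3$, where $s\ge1$ and $0<\alpha<\frac19$. This hypothesis implies \eqref{Vsum} with $s=6$. Indeed, comparing means over dyadic balls shows that a mollification of $\psi$ at unit scale is $O(1+|x|^\alpha)$. Since $\Bu$ is bounded, it differs from its mollification by the divergence of a bounded tensor. Hence $\cP_6(R)\lesssim R^\alpha$ for $R>1$.
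\end{remark}

The second result is the counterpart for the velocity.

\begin{theorem}\label{Thm2}
Let $\Bu$ be a smooth solution of \eqref{SNS} and let $q\in(1,3)$. If
\begin{equation}\label{ucond}
\|\Bu\|_{L^q(A_R)}\lesssim R^{\frac{5-q}{2q}}(\log R)^{\frac{3-q}{2q}}\qquad\text{for }R>2,
\end{equation}
then $\Bu\equiv0$. More generally, $\Bu\equiv0$ if there is a lacunary sequence with
\begin{equation}\label{usum}
\sum_k\Big(1+R_k^{-\frac{q-1}{2q}}\,\cU_q(R_k)\Big)^{-\frac{2q}{3-q}}=\infty.
\end{equation}
If $\nabla\Bu\in L^2(\bR^3)$, both statements also hold for $q=1$.
\end{theorem}

\begin{remark}
The gain over \eqref{old} is the power $R^{\frac{3-q}{6q}}$. For example, every nonzero solution satisfies $R^{-3/2}\int_{A_R}|\Bu|^2\to\infty$, whereas \eqref{old} gives this with $R^{-4/3}$.
\end{remark}

Behind both theorems are the following interior estimates.

\begin{theorem}\label{Thm3}
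For $s\in(2,\infty]$ and $q\in(1,\infty]$ put
\[
\alpha_s=\min\Big\{\frac14-\frac1{2s},\frac16\Big\},\qquad
\beta_q=\min\Big\{\frac12-\frac1{2q},\frac13\Big\}.
\]
\begin{enumerate}
\item[(a)] Every smooth solution in a neighborhood of $\overline{B_{2R}}$ satisfies
\[
RE(R)\le C_s\big(\cP_s(R)^2+\cP_s(R)^{1/\alpha_s}\big),\qquad
RE(R)\le C_q\big(\cU_q(R)^2+\cU_q(R)^{1/\beta_q}\big).
\]
\item[(b)] The exponents are optimal for every such $s$ and $q$. Among smooth solutions in a neighborhood of $\overline{B_2}$, the inequality $E(1)\le C(1+\cP_s(1))^\gamma$ fails for $\gamma<1/\alpha_s$, and $E(1)\le C(1+\cU_q(1))^\gamma$ fails for $\gamma<1/\beta_q$.
\item[(c)] The ranges are optimal. For $1\le s\le2$ and for $q=1$, the inequalities in {\rm(b)} fail for every $\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not settle Leray's question: \eqref{D} only yields $\int_{A_R}|\Bu|^2=o(R^2)$. The optimality in Theorem \ref{Thm3} concerns the interior estimates. The examples are not entire solutions, so Theorems \ref{Thm1} and \ref{Thm2} may still be true with larger powers.
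\end{remark}

As in \cite{BY}, we conclude with an estimate of Saint-Venant type \cite{Toupin,LS}, which bounds the energy in a ball by the energy in an adjacent annulus. The gain comes from the choice of cut-off function. A cut-off spread over the whole annulus sees concentration of $\Bu$ at points, and this leads to the earlier exponents. We put its gradient in a thin shell around a well-chosen sphere, with a thickness that depends on the solution. The worst remaining case is concentration along curves, which does occur in Landau's jets.

Reducing the dimension by selecting spheres is a known device. It was used by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} for regularity in higher dimensions, and for scalar equations in \cite{BS,AD}, among others. The main issue here is the nonlocal pressure, because the bounds for the Bogovskii map used in \cite{Tsai,BY} degenerate on thin shells. We select the sphere with a maximal function, so that all shells around it are controlled at once. We then split the pressure according to the dyadic distance of its source from the sphere.

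Theorems \ref{Thm1} and \ref{Thm2} are proved together in Section \ref{sec2}, and Theorem \ref{Thm3} in Section \ref{sec3}.

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}\label{sec2}

Until the final proof of this section, $(\Bu,p)$ is a smooth solution in a neighborhood of $\overline{B_2}$. Constants $C$ and $N$ depend only on $s$ or $q$ and may change from line to line. We denote the Hardy-Littlewood maximal operator by $M$.

We begin with two lemmas that do not use the equation. The first is a variant of \cite[Lemma 2.2]{BY}, which derives from \cite{CW19}. We prove it by pointwise interpolation in the manner of \cite{MS}.

\begin{lemma}\label{Lem_interp}
Let $s\in(1,6]$, $q=\frac{4s}{s+2}$, $1\le r<r'\le2$ and $\tau=r'-r$. Put $A=A(r,r')$ and $A'=A(r+\frac\tau4,r'-\frac\tau4)$. If $\Bu=\div\BV$ in $A$, then
\[
\|\Bu\|_{L^q(A')}\le C\|\BV\|_{L^s(A)}^{1/2}\|\nabla\Bu\|_{L^2(A)}^{1/2}+C\tau^{-4}\|\BV\|_{L^s(A)}.
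\]
\end{lemma}

\begin{proof}
We may assume that $\BV\not\equiv0$. Let $f=M(|\BV|1_A)$ and $g=M(|\nabla\Bu|1_A)$, and let $\zeta_t$ be a standard mollifier supported in $B_t$. For $x\in A'$ and $0<t\le\tau/4$,
\begin{gather*}
|\zeta_t*\Bu(x)|\le Ct^{-4}\int_{B_t(x)}|\BV|\le Ct^{-1}f(x),\\
|\Bu(x)-\zeta_t*\Bu(x)|\le C\int_{B_t(x)}\frac{|\nabla\Bu(y)|}{|x-y|^2}\,dy\le Ct\,g(x).
\end{gather*}
Choosing $t=\min\{(f(x)/g(x))^{1/2},\tau/4\}$ gives
\[
|\Bu|\le C(fg)^{1/2}+C\tau^{-4}\|\BV\|_{L^1(A)}\qquad\text{a.e. in }A'.
\]
Since $\frac1q=\frac1{2s}+\frac14$, H\"older's inequality and the maximal theorem finish the proof.
\end{proof}

\begin{lemma}\label{Lem_Sob}
Let $q\in[1,3]$ and $t>0$. If $F\subset\bR^3$ is open and $F'$ is its $2t$-neighborhood, then every smooth $f$ on $F'$ satisfies
\[
\|f\|_{L^6(F)}\le C\|\nabla f\|_{L^2(F')}+Ct^{\frac12-\frac3q}\|f\|_{L^q(F')}.
\]
\end{lemma}

\begin{proof}
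If $F$ and $F'$ are both replaced by one cube of side $t$, this follows from the Sobolev-Poincar\'e inequality. The cubes of a grid of side $t$ that meet $F$ lie in $F'$. Sum over them, using that the $\ell^6$ norm is dominated by the $\ell^2$ and $\ell^q$ norms.
\end{proof}

The next proposition is the main estimate. Its leading term has the form of the Gagliardo-Nirenberg bound for $\int|\Bu|^3$ in two dimensions.

\begin{proposition}\label{Prop_energy}
Let $q\in[1,3]$, $1\le r<r'\le2$ and $0<\lambda\le G$. Suppose that
\[
\|\Bu\|_{L^q(A(r,r'))}\le\lambda,\qquad\|\nabla\Bu\|_{L^2(A(r,r'))}\le G.
\]
Then
\begin{equation}\label{energy}
E(r)\le C(r'-r)^{-N}\big(\lambda^qG^{3-q}+\lambda^{1/2}G^{3/2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $T=(r'-r)/8$. In this proof, $f\preceq g$ means $f\le CT^{-N}g$.

\emph{Step 1. Choice of the shell.} Define
\[
h(\rho)=\int_{\partial B_\rho}\big(G^{-2}|\nabla\Bu|^2+\lambda^{-q}|\Bu|^q\big)\,d\sigma\qquad\text{for }r<\rho<r',
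\]
and $h=0$ elsewhere on $\bR$. Then $\int h\le2$. By the weak $(1,1)$ maximal inequality on $\bR$, there is $\rho\in(r+3T,r+5T)$ with $Mh(\rho)\le C/T$. Fix this $\rho$ and let $\Sigma_t=A(\rho-t,\rho+t)$. Then $\Sigma_{3T}\subset A(r,r')$ and
\begin{equation}\label{good}
\int_{\Sigma_t}|\nabla\Bu|^2\preceq tG^2,\qquad\int_{\Sigma_t}|\Bu|^q\preceq t\lambda^q\qquad\text{for }0<t\le3T.
\end{equation}
If $q=3$, let $J=1$. If $q<3$, let $J\ge1$ be the integer with $2^{-J}\le\frac12(\lambda/G)^{q/2}<2^{1-J}$. In both cases put
\[
\ell=2^{-J}T,\qquad t_j=2^j\ell\quad(1\le j\le J).
\]
Thus $\ell\le T/2$ and $t_J=T$.

Suppose that $q<3$. Then
\begin{equation}\label{ell}
\ell^2G^q\le\lambda^q\preceq\ell^2G^q.
\end{equation}
For $\ell\le t\le T$, Lemma \ref{Lem_Sob}, \eqref{good} and \eqref{ell} give
\[
\|\Bu\|_{L^6(\Sigma_t)}\preceq t^{1/2}G+t^{\frac12-\frac3q}(t\ell^2)^{1/q}G\preceq t^{1/2}G.
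\]
Consequently, for $\ell\le t\le T$ and $q\le m\le6$,
\begin{equation}\label{shell}
\int_{\Sigma_t}|\Bu|^m\preceq G^m\ell^3\Big(\frac t\ell\Big)^{\gamma(m)},\qquad\gamma(m)=1+\frac{2(m-q)}{6-q}.
\end{equation}
Indeed, we have just shown this for $m=6$, it follows from \eqref{good} and \eqref{ell} for $m=q$, and H\"older's inequality gives the intermediate cases.

\emph{Step 2. Decomposition of the pressure.} Let $\Omega_1=\Sigma_{t_1}$ and $\Omega_j=\Sigma_{t_j}\setminus\Sigma_{t_{j-1}}$ for $2\le j\le J$. With $\cR_{ik}=\partial_i\partial_k(-\Delta)^{-1}$, set
\[
p_j=\cR_{ik}(u_iu_k1_{\Omega_j}),\qquad H=p-\sum_{j=1}^Jp_j,\qquad
P_j(x)=\int_{\Sigma_{t_j}}\frac{|\Bu(y)|^2}{(t_j+|x-y|)^3}\,dy.
\]
The Calder\'on-Zygmund inequality gives
\begin{equation}\label{near}
\|p_1\|_{L^{3/2}(\bR^3)}\le C\|\Bu\|_{L^3(\Sigma_{2\ell})}^2.
\end{equation}
If $j\ge2$, $x\in\Sigma_\ell$ and $y\in\Omega_j$, then $|x-y|\ge t_{j-1}-\ell\ge t_j/4$. Hence
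\begin{equation}\label{far}
|p_j|\le CP_j\quad\text{in }\Sigma_\ell,\qquad2\le j\le J.
\end{equation}

Since $-\Delta p=\partial_i\partial_k(u_iu_k)$, the function $H$ is harmonic in $\Sigma_T$. Let $\zeta$ be a standard radial mollifier at scale $T/4$. The mean value property and \eqref{SNS} show that, in $\Sigma_{T/2}$,
\[
\nabla H=\zeta*\nabla H=(\Delta\zeta)*\Bu-(\partial_k\zeta)*(u_k\Bu)-(\nabla\cR_{ik}\zeta)*(u_iu_k1_{\Sigma_T}).
\]
All three kernels are bounded by $CT^{-5}$. Therefore $|\nabla H|\preceq\lambda+\int_{\Sigma_T}|\Bu|^2$ in $\Sigma_{T/2}$. Any two points of $\Sigma_{T/2}$ can be joined within it by a curve of length at most $C$, and $\int_{\Sigma_T}|\Bu|^2\le CP_J$ in $B_2$. After subtracting a constant from $p$, we thus have
\begin{equation}\label{harm}
|H|\preceq\lambda+P_J\quad\text{in }\Sigma_\ell.
\end{equation}

\emph{Step 3. The energy identity.} Let $0\le\phi\le1$ be smooth, with $\phi=1$ in $B_{\rho-\ell}$, $\phi=0$ outside $B_{\rho+\ell}$, and $|\nabla\phi|\le1/\ell$. Testing \eqref{SNS} with $\phi\Bu$ yields
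\[
\int|\nabla\Bu|^2\phi=-\int(\Bu\cdot\partial_k\Bu)\,\partial_k\phi+\int\Big(p+\frac{|\Bu|^2}2\Big)\Bu\cdot\nabla\phi.
\]
By \eqref{near}--\eqref{harm}, we have $E(r)\preceq I+II+III+IV$, where
\begin{gather*}
I=\frac1\ell\int_{\Sigma_\ell}|\nabla\Bu||\Bu|,\qquad
II=\frac\lambda\ell\int_{\Sigma_\ell}|\Bu|,\\
III=\frac1\ell\int_{\Sigma_{2\ell}}|\Bu|^3,\qquad
IV=\sum_{j=1}^J\frac1\ell\int_{\Sigma_\ell}P_j|\Bu|.
\end{gather*}
Since $|\Sigma_\ell|\le C\ell$, H\"older's inequality and \eqref{good} give $II\preceq\lambda^2$. They also give $I\preceq\lambda G$ if $q\ge2$. If $q<2$, we use \eqref{shell} with $m=2$ and $t=\ell$, and get $I\preceq\ell G^2\le\lambda^{q/2}G^{2-q/2}$. As $\lambda\le G$ and $q\ge1$, in all cases
\[
I+II\preceq\lambda^{1/2}G^{3/2}.
\]
If $q=3$, then $J=1$, $\ell=T/2$ and $P_1\preceq\lambda^2$. So $III+IV\preceq\lambda^3$, which proves \eqref{energy} in this case. From now on let $q<3$. By \eqref{shell} with $m=3$ and $t=2\ell$,
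\[
III\preceq\ell^2G^3.
\]

\emph{Step 4. The distant layers.} Let $q'$ be the conjugate exponent of $q$, and let $m=\max\{2,q\}$. Define $n$ by $\frac1n=1+\frac1{q'}-\frac2m$. Since $1\le q<3$, we have $1<n\le\infty$, and the $L^n(\bR^3)$ norm of $(t+|\cdot|)^{-3}$ is $Ct^{3/n-3}$. Young's convolution inequality gives
\[
\|P_j\|_{L^{q'}(\bR^3)}\le Ct_j^{\frac3{q'}-\frac6m}\|\Bu\|_{L^m(\Sigma_{t_j})}^2.
\]
Next, $P_j(x)\le8P_j(y)$ whenever $|x-y|\le t_j$. Moreover $|\Sigma_\ell\cap B_{t_j}(y)|\le C\ell t_j^2$ for every $y$. Averaging over $y\in B_{t_j}(x)$ and applying Fubini's theorem, we obtain
\[
\|P_j\|_{L^{q'}(\Sigma_\ell)}\le C\Big(\frac\ell{t_j}\Big)^{1/q'}\|P_j\|_{L^{q'}(\bR^3)}.
\]
This is trivially true also when $q'=\infty$. Together with \eqref{shell}, the last two estimates yield
\[
\|P_j\|_{L^{q'}(\Sigma_\ell)}\preceq G^2\ell^{3/q'}2^{-\kappa j},\qquad\kappa=\frac6m-\frac2{q'}-\frac{2\gamma(m)}m.
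\]
If $q\le2$, then $m=2$, $q'\ge2$ and $\gamma(2)\le\frac75$, so $\kappa\ge\frac35$. If $2<q<3$, then $m=q$ and $\gamma(m)=1$, so $\kappa=\frac6q-2>0$. Since $\|\Bu\|_{L^q(\Sigma_\ell)}\preceq G\ell^{3/q}$ by \eqref{shell}, we conclude that
\[
IV\preceq\ell^2G^3\sum_{j\ge1}2^{-\kappa j}\preceq\ell^2G^3.
\]
Finally, $\ell^2G^3\le\lambda^qG^{3-q}$ by \eqref{ell}. This proves \eqref{energy}.
\end{proof}

We can now treat the potential and the velocity at the same time. Let $(Y,a)$ be one of the pairs
\begin{equation}\label{pairs}
\Big(\cP_s,\frac{2s}{s+2}\Big)\ \text{ with }s\in(1,6],\qquad\text{or}\qquad(\cU_q,q)\ \text{ with }q\in[1,3],
\end{equation}
and put $\alpha=\frac{a-1}{2a}$. Thus $\alpha=\frac{s-2}{4s}$ or $\alpha=\frac{q-1}{2q}$. The condition $a>1$ means $s>2$ or $q>1$.

\begin{lemma}\label{Lem_upper}
Let $X>Y(1)$ and $1\le r<r'\le2$, and put $G=X+(E(r')-E(r))^{1/2}$. Then
\begin{equation}\label{SV}
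E(r)\le C(r'-r)^{-N}\big(X^aG^{3-a}+X^{1/4}G^{7/4}\big).
\end{equation}
If $a>1$, then also
\begin{equation}\label{upper}
E(1)\le C\big(X^2+X^{1/\alpha}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=r'-r$. If $Y=\cU_q$, then \eqref{SV} follows from Proposition \ref{Prop_energy} with $\lambda=X$, because $X\le G$. If $Y=\cP_s$, choose $\BV$ with $\div\BV=\Bu$ in $A_1$ and $\|\BV\|_{L^s(A_1)}\le X$. With $q=2a\in(\frac43,3]$, Lemma \ref{Lem_interp} gives
\[
\|\Bu\|_{L^q(A')}\le\lambda:=C_1\tau^{-4}(XG)^{1/2}
\]
for some $C_1\ge1$. Now apply Proposition \ref{Prop_energy} on $A'$, with this $\lambda$ and with $C_1\tau^{-4}G$ in place of $G$. This gives \eqref{SV}.

Let $a>1$. We have $G\le X+E(r')^{1/2}$, and the powers $\frac{3-a}2$ and $\frac78$ of $E(r')$ that result in \eqref{SV} are less than $1$. Young's inequality therefore gives
\[
E(r)\le\frac12E(r')+C\tau^{-N}\big(X^2+X^3+X^{1/\alpha}\big),\qquad1\le r<r'\le2.
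\]
Since $1/\alpha\ge3$, the term $X^3$ may be dropped. Iterate this inequality along the radii $r_i=2-\theta^i$, $i\ge0$, where $\theta\in(0,1)$ satisfies $\theta^N>\frac12$. The resulting geometric series converges and $2^{-i}E(r_i)\to0$, so \eqref{upper} follows.
\end{proof}

It remains to run the Saint-Venant argument. We use a discrete form, which requires information only on the annuli $A_{R_k}$.

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Take $R_k=2^k$. Under \eqref{Vcond}, the potential $\BV-(\BV)_{B_{2R_k}}$ shows that the $k$-th term in \eqref{Vsum} is at least $c/k$ for large $k$. Likewise \eqref{ucond} implies \eqref{usum}. So it suffices to prove the general statements.

Let $(Y,a)$ be as in \eqref{pairs} with $a<3$, and put
\[
b=\frac{2a}{3-a},\qquad\mu=\alpha b=\frac{a-1}{3-a},\qquad K_k=1+R_k^{-\alpha}Y(R_k).
\]
The series in \eqref{Vsum} and \eqref{usum} are both $\sum_kK_k^{-b}$. Assume that $\Bu\not\equiv0$, and that $a>1$ or $\nabla\Bu\in L^2(\bR^3)$. We must show that this series converges. Note that $b>0$, $\alpha<\frac13$ and $1+\mu=\frac2{3-a}>0$. Below, $c$ denotes positive constants that may depend on $\Bu$ but not on $k$.

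Suppose first that $\Bu$ is a nonzero constant. Then $Y(R)\ge cR$. For $Y=\cP_s$, this follows by testing $\div\BV=\Bu$ with $\chi(x/R)$, where $\chi\in C_c^\infty(A_1)$ has integral $1$. Hence $K_k\ge cR_k^{1-\alpha}$, and the series converges.

Now let $\Bu$ be nonconstant. After discarding finitely many terms, we may assume that $R_1E(R_1)\ge1$. Write
\[
E_k=E(R_k),\qquad e_k=E(2R_k)-E(R_k),\qquad X_k=R_k^\alpha K_k>Y(R_k).
\]
Apply \eqref{SV} to $R_k\Bu(R_k\,\cdot)$ with $r=1$ and $r'=2$. There is $C_0\ge1$ such that
\begin{equation}\label{SVk}
R_kE_k\le C_0\big(X_k^aG_k^{3-a}+G_k^2\big),\qquad G_k=X_k+(R_ke_k)^{1/2}.
\end{equation}
Set $\eta=1/(8C_0)$. Each index $k$ belongs to at least one of the following classes.

\emph{Class 1: $R_ke_k\le X_k^2$.} Here $G_k\le2X_k$, so \eqref{SVk} gives $1\le R_kE_k\le C(X_k^3+X_k^2)$. Thus $X_k^3\ge cR_k$, that is, $K_k\ge cR_k^{1/3-\alpha}$. The sum of $K_k^{-b}$ over this class is finite by lacunarity.

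\emph{Class 2: $R_ke_k>X_k^2$ and $e_k\le\eta E_k$.} Here $C_0G_k^2\le4C_0R_ke_k\le\frac12R_kE_k$, so the last term in \eqref{SVk} can be absorbed. Since $a\alpha+\frac{3-a}2=1$, the powers of $R_k$ cancel and $E_k\le CK_k^ae_k^{(3-a)/2}$. Equivalently,
\begin{equation}\label{class2}
K_k^{-b}\le Ce_kE_k^{-1-\mu}.
\end{equation}

\emph{Class 3: $e_k>\eta E_k$.}

If $\nabla\Bu\in L^2(\bR^3)$, then $\sum_ke_k<\infty$, because the annuli $A_{R_k}$ are disjoint. As $E_k\ge E_1>0$, Class 3 is finite and the right-hand side of \eqref{class2} is summable. This settles the case of finite Dirichlet integral.

Finally, let $a>1$, so that $\alpha>0$ and $\mu>0$. We claim that in Classes 2 and 3
\begin{equation}\label{tele}
K_k^{-b}\le C\big(E_k^{-\mu}-(E_k+e_k)^{-\mu}\big).
\end{equation}
In Class 2 this follows from \eqref{class2} and the mean value theorem, since $e_k\le E_k$. In Class 3 we use \eqref{upper}. As $X_k\ge1$, it gives $R_kE_k\le CX_k^{1/\alpha}=CR_kK_k^{1/\alpha}$, and hence $K_k^{-b}\le CE_k^{-\mu}$. Since $E_k+e_k\ge(1+\eta)E_k$, we get \eqref{tele} again.

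Because $E_k+e_k\le E_{k+1}$, the right-hand sides of \eqref{tele} add up to at most $CE_1^{-\mu}$. Therefore $\sum_kK_k^{-b}<\infty$, and both theorems are proved.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{sec3}

The examples come from the classical solutions of Landau and of Jeffery and Hamel; see \cite{Sverak} for both families. We use that $\curl\Psi=\div\BV$ with $V_{ij}=\epsilon_{jik}\Psi_k$. In particular, $\cP_s(1)\le C\|\Psi\|_{L^s(B_2)}$ whenever $\Bu=\curl\Psi$ in $B_2$. These potentials are anti-symmetric, so assuming anti-symmetry would not improve the exponents.

\begin{proof}[Proof of Theorem \ref{Thm3}]
By scaling we take $R=1$. For $s\le6$ and $q\le3$, part (a) follows from \eqref{upper} by letting $X\downarrow Y(1)$. The other cases follow from $\cP_6(1)\le C\cP_s(1)$ for $s>6$, and $\cU_3(1)\le C\cU_q(1)$ for $q>3$.

\emph{Landau solutions.} Let $(\rho,\theta,\varphi)$ be spherical coordinates centered at $-3\Be_3$, with polar axis $\Be_3$. Let $d=1+\varepsilon^2$, where $\varepsilon>0$ is small. The Landau solution
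\[
\Bu=\frac2\rho\Big(\frac{d^2-1}{(d-\cos\theta)^2}-1\Big)\Be_\rho-\frac{2\sin\theta}{\rho(d-\cos\theta)}\,\Be_\theta,\qquad
p=\frac{4(d\cos\theta-1)}{\rho^2(d-\cos\theta)^2}
\]
is a smooth solution of the equations away from $-3\Be_3$. Direct differentiation gives
\[
\Bu=\curl\Psi,\qquad\Psi=\frac{2\sin\theta}{d-\cos\theta}\,\Be_\varphi,\qquad
\curl\Bu=\frac{4(d^2-1)\sin\theta}{\rho^2(d-\cos\theta)^3}\,\Be_\varphi.
\]
In $B_2$ we have $1\le\rho\le5$, and $d-\cos\theta$ is comparable to $(\varepsilon+\theta)^2$. The set $\{\frac52<\rho<\frac72,\ \varepsilon<\theta<2\varepsilon\}$ lies in $B_1$ and has volume at least $c\varepsilon^2$. On it, $|\curl\Bu|\ge c\varepsilon^{-3}$. Hence
\[
E(1)\ge c\varepsilon^{-4}.
\]
On the other hand, in $B_2$,
\[
|\Psi|\le\frac C{\varepsilon+\theta},\qquad|\Bu|\le\frac{C\varepsilon^2}{(\varepsilon+\theta)^4}+\frac C{\varepsilon+\theta}.
\]
Integrating against $\theta\,d\theta$, we find
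\[
\cP_s(1)\le C\varepsilon^{-\frac{s-2}s}\quad(2<s<\infty),\qquad
\cP_s(1)\le C|\log\varepsilon|^{1/2}\quad(1\le s\le2).
\]
Also $\cU_1(1)\le C$ and $\cU_\infty(1)\le C\varepsilon^{-2}$, so $\cU_q(1)\le C\varepsilon^{-2(q-1)/q}$. Letting $\varepsilon\to0$ proves (c), and also (b) for $s\le6$ and $q\le3$.

\emph{Jeffery-Hamel solutions.} Let $(\rho,\theta,x_3)$ now be cylindrical coordinates about the vertical line through $-3\Be_1$. Then $1\le\rho\le5$ and $|\theta|<\frac\pi2$ on $\overline{B_2}$. For a constant $c_0$, the pair
\[
\Bu=\frac{f(\theta)}\rho\,\Be_\rho,\qquad p=\frac{2f(\theta)+c_0}{\rho^2}
\]
solves the equations in $\{|\theta|<\frac\pi2\}$ if $f''+4f+f^2+2c_0=0$.

The equation $F''+F^2=1$ has a center at $F=1$ and a saddle at $F=-1$. The homoclinic loop of the saddle is filled with periodic orbits around the center. The mean of $F$ over a period depends continuously on the orbit. It tends to $1$ at the center, and it tends to $-1$ at the loop, where the orbits spend almost all of their period near the saddle. We may therefore fix a nonconstant periodic solution $F$ with mean zero. It has a bounded primitive $\Phi$.

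For large $k$, take $f(\theta)=k^2F(k\theta)-2$ and $c_0=2-k^4/2$. Then $f$ satisfies the required equation, and
\[
\Bu=\curl\big((k\Phi(k\theta)-2\theta)\,\Be_3\big),\qquad|\curl\Bu|=k^3\rho^{-2}|F'(k\theta)|.
\]
Thus $\cP_\infty(1)\le Ck$ and $\cU_\infty(1)\le Ck^2$, while $E(1)\ge ck^6$. Letting $k\to\infty$ proves (b) for $s\ge6$ and $q\ge3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} D. Albritton and H. Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem{BY} J. Bang and Z. Yang, \emph{Saint-Venant estimates and Liouville-type theorems for the stationary Navier-Stokes equation in $\mathbb R^3$}, arXiv preprint, February 2024.

\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.

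\bibitem{CW16} D. Chae and J. Wolf, \emph{On Liouville type theorems for the steady Navier-Stokes equations in $\mathbb R^3$}, J. Differential Equations \textbf{261} (2016), 5541--5560.

\bibitem{CW19} D. Chae and J. Wolf, \emph{On Liouville type theorem for the stationary Navier-Stokes equations}, Calc. Var. Partial Differential Equations \textbf{58} (2019), Paper No. 111.

\bibitem{CNY} Y. Cho, J. Neustupa and M. Yang, \emph{New Liouville type theorems for the stationary Navier-Stokes, MHD, and Hall-MHD equations}, Nonlinearity \textbf{37} (2024), 035007.

\bibitem{ChY25} Y. Cho and M. Yang, \emph{Logarithmic improvement of a Liouville-type theorem for the stationary Navier-Stokes equations}, arXiv:2501.04372.

\bibitem{ChY26} Y. Cho and M. Yang, \emph{Refined Liouville-type theorems for the stationary Navier-Stokes equations}, arXiv:2603.23833.

\bibitem{CoY} M. P. Coiculescu and J. Yang, \emph{Conditional Liouville theorems for the Navier-Stokes equations}, arXiv:2506.14533.

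\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, \emph{Existence of regular solutions to the steady Navier-Stokes equations in bounded six-dimensional domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{23} (1996), 701--719.

\bibitem{Galdi} G. P. Galdi, \emph{An introduction to the mathematical theory of the Navier-Stokes equations. Steady-state problems}, 2nd ed., Springer, 2011.

\bibitem{KTW} H. Kozono, Y. Terasawa and Y. Wakasugi, \emph{A remark on Liouville-type theorems for the stationary Navier-Stokes equations in $\mathbb R^3$ under pointwise conditions on the head pressure}, arXiv:2611.13751.

\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, \emph{Determination of solutions of boundary value problems for stationary Stokes and Navier-Stokes equations having an unbounded Dirichlet integral}, Zap. Nauchn. Sem. LOMI \textbf{96} (1980), 117--160.

\bibitem{Lee} J. Lee, \emph{Geometric refinements of Liouville-type theorems for the stationary Navier-Stokes equations in $\mathbb R^3$}, arXiv:2608.25342.

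\bibitem{Leray} J. Leray, \emph{\'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique}, J. Math. Pures Appl. \textbf{12} (1933), 1--82.

\bibitem{Llerena} D. Llerena, \emph{Euler-Reynolds limits and Liouville criteria for stationary Navier-Stokes solutions in $\mathbb R^3$}, arXiv:2612.14116.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On pointwise interpolation inequalities for derivatives}, Math. Bohem. \textbf{124} (1999), 131--148.

\bibitem{S16} G. Seregin, \emph{Liouville type theorem for stationary Navier-Stokes equations}, Nonlinearity \textbf{29} (2016), 2191--2195.

\bibitem{S18} G. Seregin, \emph{Remarks on Liouville type theorems for steady-state Navier-Stokes equations}, Algebra i Analiz \textbf{30} (2018), no. 2; arXiv:1703.10822.

\bibitem{SW} G. Seregin and W. Wang, \emph{Sufficient conditions on Liouville type theorems for the 3D steady Navier-Stokes equations}, Algebra i Analiz \textbf{31} (2019); arXiv:1805.02227.

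\bibitem{Sverak} V. \v{S}ver\'ak, \emph{On Landau's solutions of the Navier-Stokes equations}, J. Math. Sci. (N.Y.) \textbf{179} (2011), 208--228.

\bibitem{Toupin} R. A. Toupin, \emph{Saint-Venant's principle}, Arch. Rational Mech. Anal. \textbf{18} (1965), 83--96.

\bibitem{Tsai} T.-P. Tsai, \emph{Liouville type theorems for stationary Navier-Stokes equations}, Partial Differ. Equ. Appl. \textbf{2} (2021), Paper No. 10.

\bibitem{Wu} W. Wu, \emph{Beyond the $L^{9/5}$ vorticity criterion in the stationary Navier-Stokes Liouville problem}, arXiv:2608.22471.

\end{thebibliography}

\end{document}
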